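\documentclass[11pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bfr}{\mathfrak{b}}
\newcommand{\sfr}{\mathfrak{s}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\Efi}{E_{\mathrm{fi}}}
\newcommand{\Vfi}{V_{\mathrm{fi}}}
\newcommand{\Ampl}{\operatorname{Ampl}}

\begin{document}
\title{A short proof of power counting\\ in the spectral action matrix model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hekkelman, van Nuland and Reimann determined the exact order of divergence of the ribbon graph amplitudes of the spectral action matrix model. We give a short, self-contained proof of their theorem. All estimates on divided differences come from the mean value theorem and a two-term recursion. The graph theory reduces to the fact that an edge has two ends, and cancellations are excluded by counting terms. The same tools give their second power counting formula, in which the derivative of the test function may vanish on the spectrum.
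\end{abstract}

\section{Introduction}
Let $D$ be a self-adjoint operator with eigenvalues $\lambda_1,\lambda_2,\ldots$. When $V$ ranges over hermitian $N\times N$ matrices, the spectral action $\operatorname{Tr}f(D+V)$ of Chamseddine and Connes \cite{CC} defines a matrix model. Its perturbative expansion was studied by van Nuland and van Suijlekom \cite{vNvS}, and for polynomial $f$ the same amplitudes occur in the work of Belliard, Charbonnier, Eynard and Garcia-Failde on generalized Kontsevich graphs \cite{BCEG}. The growth of these amplitudes as $N\to\infty$ was determined by Hekkelman, van Nuland and Reimann \cite{HNR}. Our purpose is to simplify the proof of their result.

\paragraph{Feynman rules}
The diagrams are ribbon graphs with an eigenvalue attached to each face. A vertex contributes the divided difference of $f'$ at the eigenvalues around it, and an internal edge contributes the reciprocal of the divided difference at its two sides. Faces that meet no external edge are called unbroken, and their eigenvalues are summed over $\lambda_1,\ldots,\lambda_N$.

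\paragraph{Main results}
Let $|\lambda_k|$ grow like $k^{1/d}$, and let $f$ be even, with $|f^{(r)}(x)|$ decaying like $|x|^{-p-r}$ for $r\geq1$. Suppose that no divided difference of $f'$ vanishes on the spectrum. The main theorem of \cite{HNR}, which is Theorem \ref{thm:main} below, says that the amplitude of a graph $G$ has exact order $N^{\omega(G)}$, with
\begin{equation}\label{eq:omega}
\omega(G)=U+\frac pd(\Efi-\Vfi).
\end{equation}
Here $U$ counts the unbroken faces, while $\Efi$ and $\Vfi$ count the edges and vertices that touch only unbroken faces. The proof occupies Sections \ref{sct:estimates} and \ref{sct:main}. Section \ref{sct:singular}, which is not needed for \eqref{eq:omega}, proves the second theorem of \cite{HNR}, an upper bound that allows $f'(\lambda_k)=0$.

\paragraph{Techniques}
The only earlier proof we know of is that of \cite{HNR}. We shorten each of its three parts.
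\begin{enumerate}
\item In \cite{HNR}, divided differences are estimated by passing to the functions $-x^{r-2}f'(1/x)$, studying their regularity at the origin, and bounding an iterated integral. Further inductions deal with positivity and with arguments of mixed sign. Here a single induction with two cases gives the sign and both bounds (Proposition \ref{prop:bounds}), and no auxiliary function or integral representation is used.
\item In \cite{HNR}, vertices are cancelled against edges by an injection that is constructed by induction over the faces. We give each vertex two half-edges instead (Lemma \ref{lem:handshake}). A half-edge belongs to only one vertex, so there is nothing to construct.
\item In \cite{HNR}, the lower bound rests on a decomposition into restricted amplitudes of artificially broken graphs, each of which is estimated from both sides. We bound every summand uniformly, and observe that only $O(N^{U-1})$ summands can have the wrong sign.
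\end{enumerate}

Several ideas are taken from \cite{HNR}: the weighted divided differences and the expression of the amplitude through them, the translation of the spectrum, the comparison of a vertex with an edge along its smallest face, and the use of indices in $[N/2,N]$ for the lower bound. The estimates in Section \ref{sct:estimates} and Lemma \ref{lem:singular} are versions of estimates found there, where the positivity is also related to Hunter's theorem \cite{Hunter}. Our recursion \eqref{eq:recursion} is an instance of the classical Aitken--Neville scheme \cite{Aitken}, and an equivalent step is used in \cite{HNR} for arguments of opposite sign. Treating clustered and separated nodes differently, and sharing an edge between its two ends, are standard devices. No result of \cite{HNR} is assumed below.

\section{Definitions}\label{sct:definitions}
Fix $d>0$ and $p\geq0$. Throughout, $\{\lambda_k\}_{k\geq1}$ is a real sequence, called the \textbf{spectrum}, and $f\in C^\infty(\R)$ is a real function. We assume that:
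\begin{itemize}
\item $|\lambda_k|\asymp k^{1/d}$ for all sufficiently large $k$;
\item $f$ is even and $f'$ is of \textbf{precise order} $-p-1$, that is, for each $r\geq1$ we have $|f^{(r)}(x)|\asymp|x|^{-p-r}$ for all sufficiently large $|x|$;
\item $f'[\lambda_k,\lambda_l]\neq0$ for all $k,l$, so that the amplitudes are defined.
\end{itemize}

\subsection{Notation}
By $A\lesssim B$ we mean $A\leq CB$ for a constant $C>0$, and by $A\asymp B$ we mean $A\lesssim B\lesssim A$. In particular, $A\asymp B$ and $B>0$ force $A>0$. Constants may depend on $f$, the spectrum, the order of a derivative or divided difference, the graph and its external indices. They never depend on $N$ or on the summation indices. For a nonempty list $X=(x_1,\ldots,x_r)$ of real numbers, we put $m(X):=\min_j|x_j|$.

\subsection{Divided differences}
The divided differences of $f'$ are the continuous symmetric functions determined by $f'[x]=f'(x)$ and
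\begin{equation}\label{eq:divdif}
f'[x,y,S]=\frac{f'[x,S]-f'[y,S]}{x-y}\qquad(x\neq y),
\end{equation}
where $S$ is any list, possibly empty. The only further property we need is the mean value theorem (see, e.g., \cite{deBoor}):
\begin{equation}\label{eq:mvt}
f'[x_1,\ldots,x_r]=\frac{f^{(r)}(\xi)}{(r-1)!}\qquad\text{for some }\xi\in[\min_jx_j,\max_jx_j].
\end{equation}

\subsection{Ribbon graphs and their amplitudes}
A \textbf{Feynman ribbon graph} $G$ is a finite graph with $n\geq0$ numbered external edges and a cyclic order on the half-edges at each vertex. Loops and multiple edges are allowed, and $G$ need not be connected. An internal edge consists of two half-edges, and an external edge of one. A vertex of valence $r$ has $r$ \textbf{corners}, namely the gaps between consecutive half-edges.

The faces of $G$ are the boundary components of the thickened graph. A face is \textbf{unbroken} if it meets no external edge. The external edges cut the other faces into $n$ pieces, to which we give the \textbf{labels} $1,\ldots,n$. The unbroken faces receive the labels in $\U:=\{n+1,\ldots,n+U\}$. Thus every corner, and every side of an edge, carries a label, and the following hold.
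\begin{itemize}
\item[(G1)] The sides of a half-edge carry the labels of the two corners that it separates. No side of an external edge has its label in $\U$.
\item[(G2)] An unbroken face passes alternately through corners and sides of internal edges. Hence its label occurs equally often on each.
\end{itemize}

We use the letter $v$ for vertices, $e$ for internal edges, and $c$ for either. The labels of $c$ are those of its corners or sides, listed with multiplicity. We call $c$ \textbf{fully internal} (fi) if all its labels lie in $\U$. The numbers of fully internal vertices and edges are $\Vfi$ and $\Efi$.

Attach an index $i_\alpha\geq1$ to each label $\alpha$. The \textbf{external} indices $i_1,\ldots,i_n$ are fixed, and the \textbf{running} indices form a tuple $\ii=(i_\alpha)_{\alpha\in\U}$. Let $X_c$ be the list of the eigenvalues $\lambda_{i_\alpha}$, where $\alpha$ runs through the labels of $c$. The \textbf{amplitude} is
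\begin{equation}\label{eq:ampl}
\Ampl_{N,i_1,\ldots,i_n}(G):=\sum_{\ii\in\{1,\ldots,N\}^{\U}}T(\ii),\qquad
T(\ii):=\frac{\prod_vf'[X_v]}{\prod_ef'[X_e]}.
\end{equation}

\subsection{Normalization}
For $r\geq1$, the function $f^{(r)}$ has constant sign near $+\infty$ and tends to zero there. Since $f^{(r)}(x)=-\int_x^\infty f^{(r+1)}$, these signs alternate with $r$. Replacing $f$ by $-f$ changes an amplitude at most by a sign. As $f$ is even, we may therefore assume that there are $0<R_1\leq R_2\leq\cdots$ with
\begin{equation}\label{eq:H}
(-x)^rf^{(r)}(x)\asymp|x|^{-p}\qquad(|x|\geq R_r).
\end{equation}
Evenness will not be used again. Translating $f$ and the spectrum by the same amount changes no divided difference on the spectrum, and preserves \eqref{eq:H} with larger $R_r$. So we may also assume that no $\lambda_k$ is zero. Then
\begin{equation}\label{eq:weyl}
|\lambda_k|\asymp k^{1/d}\qquad\text{for all }k\geq1.
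\end{equation}

\section{Estimates on divided differences}\label{sct:estimates}

\subsection{Weighted divided differences}
\begin{defn}[\cite{HNR}]
The \textbf{weighted divided difference} of $f'$ is
\[
f'\{x_1,\ldots,x_r\}:=(-1)^rx_1\cdots x_r\,f'[x_1,\ldots,x_r].
\]
\end{defn}
By (G2), the weights belonging to running indices cancel between vertices and edges. Hence
\begin{equation}\label{eq:T}
T(\ii)=\gamma\,\frac{\prod_vf'\{X_v\}}{\prod_ef'\{X_e\}},
\end{equation}
where $\gamma\neq0$ depends only on $G$ and the external indices. Multiplying \eqref{eq:divdif} by the weights gives, for $x\neq y$,
\begin{equation}\label{eq:recursion}
f'\{x,y,S\}=(1-\theta)\,f'\{x,S\}+\theta\,f'\{y,S\},\qquad\theta:=\frac{x}{x-y}.
\end{equation}
This is a convex combination if $x$ and $y$ have opposite signs, and $\theta$ is small if $|y|$ is much larger than $|x|$. All remaining configurations are covered by the mean value theorem, as we now show.

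\subsection{Bounds for weighted divided differences}
\begin{prop}\label{prop:bounds}
For each $r\geq1$ there are $c_r,C_r>0$ such that every list $X$ of $r$ nonzero real numbers satisfies
\[
|f'\{X\}|\leq C_r\,m(X)^{-p},\qquad\text{and}\qquad f'\{X\}\geq c_r\,m(X)^{-p}\quad\text{if }m(X)\geq R_r.
\]
\end{prop}
\begin{proof}
By \eqref{eq:H} and continuity, $|x^rf^{(r)}(x)|\lesssim|x|^{-p}$ for all $x\neq0$. Together with \eqref{eq:H}, this settles $r=1$. Let $r\geq2$, assume the result for $r-1$, and put $c=c_{r-1}$, $C=C_{r-1}$ and $L=2+4C/c$. Choose an entry $x$ of $X=(x_1,\ldots,x_r)$ with $|x|=m:=m(X)$.

Suppose first that $x_j/x\in[1,L]$ for all $j$. By \eqref{eq:mvt} there is a $\xi$ with $\xi/x\in[1,L]$ and
\[
f'\{X\}=\frac{1}{(r-1)!}\Big(\prod_{j=1}^r\frac{x_j}{\xi}\Big)(-\xi)^rf^{(r)}(\xi).
\]
The product lies in $[L^{-r},L^r]$, and $m\leq|\xi|\leq Lm$, so both bounds follow.

Otherwise $X=(x,y,S)$ with $y/x\leq-1$ or $y/x>L$. In either case $\theta=(1-y/x)^{-1}$ satisfies
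\[
|\theta|\leq1,\qquad-\frac{c}{4C}\leq\theta\leq\frac12.
\]
We have $m(x,S)=m\leq m(y,S)$, so \eqref{eq:recursion} gives $|f'\{X\}|\leq3Cm^{-p}$. If $m\geq R_r$, then $f'\{x,S\}\geq cm^{-p}$ and $0<f'\{y,S\}\leq Cm^{-p}$. Hence \eqref{eq:recursion} gives $f'\{X\}\geq(\frac c2-\frac c4)m^{-p}$.
\end{proof}

In view of \eqref{eq:weyl}, the weighted divided differences of any given length are bounded on the spectrum.

\begin{cor}\label{cor:limit}
Let $A$ be a fixed nonempty list of eigenvalues, and let $Y$ range over lists of eigenvalues of a given length. Then $f'\{A,Y\}\to f'\{A\}$ as $m(Y)\to\infty$.
\end{cor}
\begin{proof}
Let $x$ be an entry of $A$. By \eqref{eq:recursion} and boundedness, $|f'\{x,y,S\}-f'\{x,S\}|\lesssim|x|/|x-y|$, uniformly in the eigenvalues $y\neq x$ and $S$. Use this to remove the entries of $Y$ one at a time.
\end{proof}

\begin{cor}\label{cor:edge}
For all $k,l$ with $f'(\lambda_k)\neq0$ and $f'(\lambda_l)\neq0$, we have $|f'\{\lambda_k,\lambda_l\}|\gtrsim\min(k,l)^{-p/d}$.
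\end{cor}
\begin{proof}
If $|\lambda_k|,|\lambda_l|\geq R_2$, apply Proposition \ref{prop:bounds} and \eqref{eq:weyl}. Otherwise we may assume that $k$ is one of the finitely many indices with $|\lambda_k|<R_2$. The sequence $l\mapsto f'\{\lambda_k,\lambda_l\}$ has nonzero terms and the nonzero limit $f'\{\lambda_k\}$, so it is bounded away from zero.
\end{proof}

\section{Two-sided power counting}\label{sct:main}
We now prove the main theorem of \cite[Section 4]{HNR}. It is stated there for valences at least $3$; the proof below also admits valence $2$.

\begin{thm}\label{thm:main}
Let $f$ and $\{\lambda_k\}_{k\geq1}$ be as in Section \ref{sct:definitions}, and assume that $f'[\lambda_{k_1},\ldots,\lambda_{k_r}]\neq0$ for all $r\geq1$ and all $k_1,\ldots,k_r$. Let $G$ be a Feynman ribbon graph with all valences at least $2$, and fix external indices $i_1,\ldots,i_n$. Then, for all sufficiently large $N$,
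\[
|\Ampl_{N,i_1,\ldots,i_n}(G)|\asymp N^{\omega(G)},\qquad\omega(G)=U+\frac pd(\Efi-\Vfi).
\]
\end{thm}

Write $\kappa_c$ for the smallest index attached to a label of $c$, so that $m(X_c)\asymp\kappa_c^{1/d}$. We shall compare $T(\ii)$ with
\[
Q(\ii):=\Big(\prod_{e\text{ fi}}\kappa_e\Big/\prod_{v\text{ fi}}\kappa_v\Big)^{p/d}.
\]

\subsection{Upper bound}
\begin{lem}\label{lem:handshake}
Let $a\geq0$ be a function on the vertices and internal edges of $G$. Suppose that at each vertex $v$ with $a(v)>0$ there are two half-edges, each belonging to an internal edge $e$ with $a(e)\geq a(v)$. Then $\sum_va(v)\leq\sum_ea(e)$.
\end{lem}
\begin{proof}
Place $a(e)/2$ on each half of $e$. The half-edges at $v$ then carry at least $a(v)$ in total.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
If $c$ is not fully internal, then $1\leq\kappa_c\leq\max(i_1,\ldots,i_n)$, so $\kappa_c\asymp1$. Applying Proposition \ref{prop:bounds} to the vertices in \eqref{eq:T}, and Corollary \ref{cor:edge} to the edges, we obtain $|T(\ii)|\lesssim Q(\ii)$.

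Put $a(c)=\log(N/\kappa_c)\geq0$ if $c$ is fully internal, and $a(c)=0$ otherwise. At a fully internal vertex $v$, choose a corner with index $\kappa_v$. The two half-edges bounding this corner are distinct, since the valence is at least $2$. By (G1), each belongs to a fully internal edge $e$ with $\kappa_e=\kappa_v$. So Lemma \ref{lem:handshake} applies, and after exponentiation it reads
\[
\prod_{e\text{ fi}}\kappa_e\leq N^{\Efi-\Vfi}\prod_{v\text{ fi}}\kappa_v.
\]
Therefore
\begin{equation}\label{eq:termwise}
|T(\ii)|\lesssim N^{\omega(G)-U}\qquad\text{for all }\ii\in\{1,\ldots,N\}^{\U},
\end{equation}
and the amplitude is a sum of $N^U$ such terms.
\end{proof}

\subsection{Lower bound}
\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
If $c$ is not fully internal, let $A_c$ be the nonempty sublist of $X_c$ that comes from the labels $1,\ldots,n$. It does not depend on $\ii$, and $f'\{A_c\}\neq0$ by assumption. By Proposition \ref{prop:bounds} and Corollary \ref{cor:limit} there is a $K$, independent of $N$, such that whenever all running indices are at least $K$,
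\[
f'\{X_c\}\asymp\kappa_c^{-p/d}\quad\text{if $c$ is fully internal},\qquad
\frac12\leq\frac{f'\{X_c\}}{f'\{A_c\}}\leq2\quad\text{otherwise}.
\]
Call such tuples $\ii$ good. By \eqref{eq:T}, there is a fixed sign $\sigma=\pm1$ with $\sigma T(\ii)\asymp Q(\ii)>0$ for all good $\ii$.

Let $N\geq2K$. At least $(N/2)^U$ tuples have all their entries in $[N/2,N]$. They are good, and satisfy $Q(\ii)\asymp N^{\omega(G)-U}$. The other good tuples contribute with the same sign. At most $UKN^{U-1}$ tuples are not good, and each of them obeys \eqref{eq:termwise}. Hence there are constants $C',C''>0$ with
\[
\sigma\Ampl_{N,i_1,\ldots,i_n}(G)\geq C'N^{\omega(G)}-C''N^{\omega(G)-1}.
\]
For large $N$, the right-hand side is at least $\frac12C'N^{\omega(G)}$.
\end{proof}

\section{Power counting with singular eigenvalues}\label{sct:singular}
We return to the assumptions of Section \ref{sct:definitions} alone. An index $k$ is \textbf{singular} if $f'(\lambda_k)=0$. By \eqref{eq:H}, there are finitely many singular indices.

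Given $\bfr\subseteq\U$, the \textbf{0-faces} are the elements of $\bfr$ and the labels $\alpha\leq n$ for which $i_\alpha$ is singular. Let $\Vfi^\bfr$ and $\Efi^\bfr$ count the vertices and internal edges whose labels all lie in $\U\setminus\bfr$. Let $V_{10}^\bfr$ and $E_{10}^\bfr$ count those for which exactly one label is a 0-face and all the others lie in $\U\setminus\bfr$. As always, labels are listed with multiplicity. The following is the theorem of \cite[Section 5]{HNR}.

\begin{thm}\label{thm:main2}
Let $f$ and $\{\lambda_k\}_{k\geq1}$ be as in Section \ref{sct:definitions}. For every Feynman ribbon graph $G$ with all valences at least $2$, and all external indices, we have $|\Ampl_{N,i_1,\ldots,i_n}(G)|\lesssim N^{\tilde\omega}$, where
\[
\tilde\omega:=\max_{\bfr\subseteq\U}\Big(U-|\bfr|+\frac pd(\Efi^\bfr-\Vfi^\bfr)+\frac{p+1}{d}(E_{10}^\bfr-V_{10}^\bfr)\Big).
\]
\end{thm}

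\begin{lem}\label{lem:singular}
Let $z$ be an eigenvalue with $f'(z)=0$. Then $|f'\{z,Y\}|\lesssim m(Y)^{-p-1}$ for nonempty lists $Y$ of eigenvalues of a given length, and $|f'\{z,\lambda_k\}|\gtrsim|\lambda_k|^{-p-1}$ for all $k$.
\end{lem}
\begin{proof}
For $m(Y)<2|z|$, the first claim follows from boundedness. Otherwise write $Y=(y,S)$ and use \eqref{eq:recursion} with $x=z$. Since $|\theta|\leq2|z|/m(Y)\leq1$, Proposition \ref{prop:bounds} gives
\[
|f'\{z,Y\}|\lesssim|f'\{z,S\}|+m(Y)^{-p-1}.
\]
The claim follows by induction on the length, starting from $f'\{z\}=0$. For large $k$, the second claim follows from $f'\{z,y\}=\frac{z}{z-y}f'\{y\}$ and \eqref{eq:H}. The finitely many remaining values are nonzero.
\end{proof}

The smallest running index at a vertex need not be adjacent to its singular corner, so the cancellation of Section \ref{sct:main} does not carry over directly. We replace it by an average of two of the exponents that define $\tilde\omega$.

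Suppose that each label is colored \emph{high}, \emph{low}, \emph{singular} or \emph{neutral}, with only elements of $\U$ colored low. Put $w(c)=p$ if all labels of $c$ are high, $w(c)=p+1$ if exactly one is singular and the others are high, and $w(c)=0$ otherwise. Let $\Phi:=\sum_ew(e)-\sum_vw(v)$. Define $w',\Phi'$ in the same way after recoloring all low labels high, and $w'',\Phi''$ after recoloring them singular.

\begin{lem}\label{lem:average}
If all valences are at least $2$, then $2\Phi\leq\Phi'+\Phi''$.
\end{lem}
\begin{proof}
Put $a=w'+w''-2w$. Then $a(c)=0$ if $c$ has no low label, and $a(c)=w'(c)+w''(c)\geq0$ otherwise. It suffices to check the hypothesis of Lemma \ref{lem:handshake}. An edge with a low side is internal by (G1), and has $a(e)=p$, $2p+1$ or $p+1$ according as its other side is low, high or singular. A vertex with $a(v)>0$ has a low corner and no neutral corner. There are three cases.
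\begin{itemize}
\item All corners are low. Then $a(v)=p$, and every edge at $v$ has $a(e)=p$.
\item One corner is low and the others are high. Then $a(v)=2p+1$, and the two half-edges bounding the low corner have $a(e)=2p+1$.
\item In all other cases $w''(v)=0$, so $a(v)\leq p+1$. At least two half-edges at $v$ separate a low corner from one that is not low, and these have $a(e)\geq p+1$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Split \eqref{eq:ampl} into finitely many sums by fixing the set $\sfr\subseteq\U$ of labels that carry singular indices, together with those indices. In each sum, the remaining $u:=U-|\sfr|$ running indices range over nonsingular values.

Fix $\ii$, and let $t\in[1,N]$. Color a label singular if its index is singular, and color the other labels in $\{1,\ldots,n\}$ neutral. Color $\alpha\in\U\setminus\sfr$ high if $i_\alpha>t$, and low otherwise. Write $w_t$ and $\Phi_t$ for the resulting quantities, and put
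\[
\mu_c:=\exp\Big(-\frac1d\int_1^Nw_t(c)\,\frac{\mathrm dt}{t}\Big).
\]
If all labels of $c$ lie in $\U\setminus\sfr$, then $\mu_c=\kappa^{-p/d}$, where $\kappa$ is the smallest nonsingular index at $c$. If exactly one label is singular and the others lie in $\U\setminus\sfr$, then $\mu_c=\kappa^{-(p+1)/d}$. In all other cases $\mu_c=1$.

Proposition \ref{prop:bounds} and Lemma \ref{lem:singular} give $|f'\{X_v\}|\lesssim\mu_v$. Corollary \ref{cor:edge} and Lemma \ref{lem:singular} give $|f'\{X_e\}|\gtrsim\mu_e$ if $e$ has a label in $\U\setminus\sfr$, and the other edges contribute nonzero constants. By \eqref{eq:T},
\[
|T(\ii)|\lesssim\exp\Big(\frac1d\int_1^N\Phi_t\,\frac{\mathrm dt}{t}\Big).
\]
Let $h_t$ be the number of high labels. Taking $\bfr=\sfr$ in the definition of $\tilde\omega$ gives $\Phi_t'\leq d(\tilde\omega-u)$. Taking for $\bfr$ the union of $\sfr$ and the low labels gives $\Phi_t''\leq d(\tilde\omega-h_t)$. So Lemma \ref{lem:average} yields $\Phi_t/d\leq\tilde\omega-\frac12(u+h_t)$. Since $\int_1^Nh_t\,\mathrm dt/t=\sum_{\alpha\in\U\setminus\sfr}\log i_\alpha$, we conclude that
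\[
|T(\ii)|\lesssim N^{\tilde\omega-u/2}\prod_{\alpha\in\U\setminus\sfr}i_\alpha^{-1/2}.
\]
Summing over the $u$ indices and using $\sum_{i=1}^Ni^{-1/2}\leq2N^{1/2}$ proves the theorem.
\end{proof}

\end{document}
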